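\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
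\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathsf T}
\newcommand{\xn}{\mathbf x}
\newcommand{\yn}{\mathbf y}
\newcommand{\sn}{\mathbf s}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Springer modules, and the Tor property of open Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove both vanishing conjectures by which Carlsson and Mellit \cite{CM21} proposed to categorify the signed positivity of the nabla operator. We also extend the one about affine Springer fibers from integer slopes to all positive rational slopes. The proof gives two filtrations of the equivariant homology of an open Hessenberg variety, one by Garsia--Procesi modules and one by equivariant homology groups of Springer fibers. They bound the homological degree of each irreducible representation from opposite sides, and the two bounds coincide. We deduce that the Schur coefficients of $\nabla^k s_\lambda$ are $GL_2$-characters up to sign, and that each isotypic component of the Koszul complex of the Procesi bundle is a shifted Cohen--Macaulay sheaf.
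\end{abstract}

\section{Introduction}

Let $a=\diag(a_1,\dots,a_n)$ have distinct nonzero entries, and let $Z_k$ be the positive part of the affine Springer fiber of $z^ka$, where $k\geq1$. Its Borel--Moore homology, equivariant for the diagonal torus $T\subset GL_n$, is a bigraded module over $\C[\xn,\yn]$. The $x_i$ are the equivariant parameters, and the $y_i$ are translations. There are two commuting actions of $S_n$: the dot action, which permutes these variables, and the star action, which commutes with them. Recording these actions in alphabets $Y$ and $X$ respectively, Carlsson and Mellit proved

\begin{thm}[{\cite[Theorem A]{CM21}}]\label{thm:cm}
The Frobenius character of $H_*^T(Z_k)$ is
\[
q^{-k\binom n2}\,\omega_X\nabla_X^k\, e_n\left[\frac{XY}{(1-q)(1-t)}\right].
\]
\end{thm}

Let $L_\lambda$ be the irreducible representation of $S_n$ labeled by $\lambda$, with $L_{(n)}$ trivial. By the Koszul resolution, the theorem says that
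\begin{equation}\label{eq:euler}
\sum_i(-1)^i\,\mathrm{Frob}_X \Hom_{S_n}\!\big(L_\lambda,\Tor_i^{\C[\xn,\yn]}(H_*^T(Z_k),\C)\big)
=q^{-k\binom n2}\,\omega\nabla^k s_{\lambda'}.
\end{equation}
We will show that this sum has only one nonzero term.

\subsection{The Tor conjectures}

Write $\iota(\lambda)$ for the number of boxes of $\lambda$ strictly below the diagonal, and $d(\lambda)$ for the number on it. Let $S=\C[\xn]$ and $A=S\rtimes S_n$. Following \cite{CM21}, an $A$-module $M$ has the \emph{Tor property} if $L_\lambda$ occurs in $\Tor^S_i(M,\C)$ only for $i=\iota(\lambda)$.

There are two families of varieties to consider. For the first, let $\pi$ be a Dyck path with Hessenberg function $h$. The pair $(\pi,l)$ is a \emph{partial Dyck path} if $h(i)=n$ for all $i>n-l$. With $e_1,\dots,e_n$ the standard basis of $\C^n$, the open Hessenberg variety is
\[
U_{\pi,l}=\{V_\bullet\in\Fl_n:\ aV_i\subset V_{h(i)}\text{ and }e_i\notin V_{n-l}\text{ for all }i\}.
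\]

For the second, let $m,r\geq1$ be coprime, and suppose the $a_i^r$ are distinct and nonzero. Put $z=u^r$. Let $Z_{m/r}$ be the ind-variety of chains $(\Lambda_i)_{i\in\Z}$ of $\C[[z]]$-lattices in $\C^n((u))$ such that
\[
\dim\Lambda_{i+1}/\Lambda_i=1,\qquad \Lambda_{i-rn}=z\Lambda_i,\qquad
u^ma\,\Lambda_i\subset\Lambda_i,\qquad \C^n[[u]]\subset\Lambda_0 .
\]
This is the positive part of a homogeneous affine Springer fiber of slope $m/r$ for $GL_{rn}$. For $r=1$ and $m=k$ it is $Z_k$. The operator $y_i$ multiplies the $i$th coordinate by $u^{-1}$. Let $U_{m/r}\subset Z_{m/r}$ be the open set where $u^{-1}e_i\notin\Lambda_0$ for all $i$.

\begin{thma}\leavevmode
\begin{enumerate}
\item[(a)] For every partial Dyck path, $H_*^T(U_{\pi,l})$ has the Tor property.
\item[(b)] For every slope $m/r>0$, the module $H_*^T(Z_{m/r})$ is free over $\C[\yn]$, and $L_\lambda$ occurs in
\[
\Tor_i^{\C[\xn,\yn]}(H_*^T(Z_{m/r}),\C)\cong\Tor_i^S(H_*^T(U_{m/r}),\C)
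\]
only for $i=\iota(\lambda)$.
\end{enumerate}
\end{thma}

Part (a) is Conjecture A$'$ of \cite{CM21}, and the case $r=1$ of part (b) is Conjecture A. Theorem B of that paper says that the former implies the latter, and that the latter implies the Schur positivity of $(-1)^{\iota(\lambda)}\nabla^ks_{\lambda'}$ conjectured in \cite{BGHT}.

That positivity was later proved by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}, for all slopes, by expanding in LLT polynomials. Related conjectures of \cite{BGHT} were settled in \cite{QZ,GKQZ}. The character formula of Theorem \ref{thm:cm} has recently been extended to rational slopes by Boixeda Alvarez, Hameister and Ma \cite{BHM}, together with Kim and Oh \cite{KO}. Results about characters determine the alternating sum \eqref{eq:euler} but not its terms, and to our knowledge both Tor conjectures have remained open.

Knowing the terms gives a stronger form of positivity.

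\begin{cor}\label{cor:gl2}
For $k\geq1$ and partitions $\lambda,\mu$ of $n$, the polynomial $(-1)^{\iota(\lambda)}\langle\nabla^ks_{\lambda'},s_\mu\rangle$ is a nonnegative integer combination of Schur polynomials in $(q,t)$. In particular, its coefficients in each total degree form a unimodal sequence.
\end{cor}

Combining Theorem A with a theorem of Boixeda Alvarez and Losev \cite{BL} also explains the sign on the Hilbert scheme. Let $P$ be the Procesi bundle on $\mathrm{Hilb}^n(\C^2)$, which is a sheaf of $\C[\xn,\yn]\rtimes S_n$-modules.

\begin{cor}\label{cor:hilb}
The complex $\Hom_{S_n}(L_\lambda,P\otimes^L_{\C[\xn,\yn]}\C)$ has exactly one nonzero homology sheaf. It lies in degree $\iota(\lambda)$, and is Cohen--Macaulay of dimension $n-d(\lambda)$.
\end{cor}

For $\lambda=(n)$, both corollaries follow from Haiman's work \cite{Hai01,Hai02}.

\subsection{Two filtrations}

Let $\eta_\nu$ be a nilpotent matrix with Jordan blocks of sizes $\nu_1,\nu_2,\dots$. Let $G_\nu\subset GL_n$ be its centralizer, and $\cB_\nu$ its Springer fiber. Chern classes and the Springer action give $A$-modules
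\[
R_\nu=H^*(\cB_\nu),\qquad K_\nu=H_*(\cB_\nu),\qquad \wt K_\nu=H_*^{G_\nu}(\cB_\nu).
\]
The first is the Garsia--Procesi module \cite{GP}. The homological algebra of the other two was developed by Kato \cite{Kat17,Kat20}. Our second result bounds the syzygies of these modules uniformly in $\nu$.

\begin{thmb}
Let $\lambda,\nu$ be partitions of $n$.
\begin{enumerate}
\item[(a)] If $L_\lambda$ occurs in $\Tor_i^S(\wt K_\nu,\C)$, then $i\leq\iota(\lambda)$.
\item[(b)] If $L_\lambda$ occurs in $\Tor_i^S(R_\nu,\C)$, then $i\geq\iota(\lambda)$.
\end{enumerate}
\end{thmb}

A module filtered both by the $\wt K_\nu$ and by the $R_\nu$ therefore has the Tor property. Such modules are analogous to the tilting modules for current algebras of Bennett and Chari \cite{BeC}.

To find the filtrations, we replace $a$ by an arbitrary matrix $\gamma$, and require that $V_{n-l}$ contain no eigenvector of $\gamma$. This is the observability condition of control theory. Stratifying by the normal form of $\gamma|_{V_{n-l}}$ produces the modules $R_\nu$. Specializing to nilpotent $\gamma$ and stratifying by Jordan type produces the modules $\wt K_\nu$.

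\section{Notations}

The following symbols keep their meaning in all sections.

\medskip
\begin{tabular}{cl}
$G,\g$ & $GL_n$ and its Lie algebra\\
$T,\ft$ & the diagonal torus and its Lie algebra\\
$S,\ A=A_n$ & $\C[x_1,\dots,x_n]$ and $S\rtimes S_n$\\
$\lambda',\ \ell(\lambda)$ & the transpose of $\lambda$ and its number of rows\\
$L_\lambda$ & the irreducible $S_n$-module, on which the $x_i$ act by zero\\
$\TT_i^\lambda(M)$ & $\Hom_{S_n}(L_\lambda,\Tor_i^S(M,\C))$\\
$H_*,\ H_*^\Gamma$ & ordinary and equivariant Borel--Moore homology over $\C$\\
$H_\Gamma$ & the equivariant cohomology of a point.
\end{tabular}

\section{Background and preliminaries}

This section fixes conventions and states the results of Kato and Broer that we use. Standard facts about purity are collected in the appendix.

\subsection{Graded modules}

Our $A$-modules are graded and bounded below, with finite-dimensional components. We put $\deg x_i=2$, place $H_j$ in degree $-j$, and suppress grading shifts and Tate twists. The anti-involution $x_i\mapsto x_i$, $w\mapsto w^{-1}$ identifies left and right modules, and then $\TT_i^\lambda(M)=\Tor_i^A(L_\lambda,M)$.

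The Koszul complex $M\otimes\bigwedge^\bullet\C^n$ computes $\Tor^S(M,\C)$. Since $\bigwedge^n\C^n=\sgn$, for finite-dimensional $M$ we have
\begin{equation}\label{eq:dual}
\TT_i^\lambda(M^*)\cong\TT_{n-i}^{\lambda'}(M)^*.
\end{equation}
Counting boxes gives, with $d=d(\lambda)$,
\begin{equation}\label{eq:boxes}
\iota(\lambda)=\binom d2+\sum_{j>d}\lambda_j,\qquad \iota(\lambda)+\iota(\lambda')+d=n.
\end{equation}

\begin{defn}
The modules \emph{built from} a given family form the smallest class that contains zero and all shifts of members of the family, and is closed under the following rule. If $M=M_0\supset M_1\supset\cdots$ are graded submodules with zero intersection, and every $M_j/M_{j+1}$ is in the class, then so is $M$.
\end{defn}

If $\TT_i^\lambda$ vanishes on a family, it vanishes on every module built from it. This follows from long exact sequences, because in each degree the Koszul complex of $M_j$ is zero for large $j$.

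\subsection{The Springer action}\label{sec:springer}

Let $\wt\g=\{(\gamma,F_\bullet)\in\g\times\Fl_n:\gamma F_i\subset F_i\}$. The ordered eigenvalues give a smooth map $\chi:\wt\g\to\ft$. Let $\mathcal G$ be the direct image on $\g$ of the dualizing complex of $\wt\g$. The algebra $A$ acts on $\mathcal G$ in the equivariant derived category, see \cite{Lus}. Here $x_i$ acts by $c_1(F_i/F_{i-1})$, and the action of $S_n$ extends the deck transformations over the regular semisimple locus.

Let $\Gamma\subset G$ be a closed subgroup, let $f:\cY\to\g$ be a $\Gamma$-equivariant map, and put $\wt\cY=\cY\times_\g\wt\g$. By base change,
\[
H_*^\Gamma(\wt\cY)=H_\Gamma^{-*}(\cY,f^!\mathcal G),\qquad H^*(\wt\cY)\cong H^*(\cY,f^*\mathcal G)
\]
are $A$-modules. Operations that come from natural transformations of sheaves on $\cY$ are $A$-linear. These include the long exact sequence of a closed subset, change of group, exterior products, pullback in cohomology, and products with cohomology classes of $\cY$, possibly with supports. If the action map $G\times\cY\to\g$ is smooth, then Poincar\'e duality on $\wt\cY$ is also $A$-linear, since the two pullback functors along a smooth map agree up to shift.

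For $\Gamma=G$ we write $\HH(\cY)=H_*^G(\wt\cY)$.

\subsection{Previous results}

The group $G_\nu$ is connected of rank $\ell(\nu)$, and $\cB_\nu$ is paved by affine spaces. Hence $\wt K_\nu$ is free over the polynomial ring $H_{G_\nu}$ in $\ell(\nu)$ variables, and its quotient by these variables is $K_\nu=R_\nu^*$. As an ungraded representation, $K_\nu$ is $\Ind_{S_\nu}^{S_n}\C$.

\begin{thm}[{Kato \cite[Theorem C]{Kat17}, see also \cite{Kat20}}]\label{thm:kato}
The module $K_\mu$ is the quotient of $S\otimes L_\mu$ by the submodule generated by all copies of $L_\lambda$ in positive degree with $\lambda\leq\mu$ in dominance order. Moreover, $\Ext^i_A(\wt K_\nu,K_\mu^*)=0$ for all $\mu,\nu$ and $i>0$. Equivalently, $\Tor_i^A(K_\mu,\wt K_\nu)=0$ for $i>0$.
\end{thm}

Next let $E=\C^d$, and let $E_\mu$ be the irreducible $GL(E)$-module of highest weight $\mu\in\Z^d$. Index the line bundles $\cO(\kappa)$ on $\Fl(E)$ so that $H^0(\cO(\mu))=E_\mu$ for dominant $\mu$, and pull them back to $T^*\Fl(E)$. Through the Springer resolution, $J_\mu=H^0(T^*\Fl(E),\cO(\mu))$ is a graded $\C[\End E]$-module. It is killed by the invariant polynomials of positive degree.

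\begin{thm}[{Broer \cite[\S2]{Bro}}]\label{thm:broer}
For dominant $\mu$, the bundle $\cO(\mu)$ on $T^*\Fl(E)$ has no higher cohomology, and $J_\mu$ is generated by its degree zero part $E_\mu$. The total multiplicity of $E_\lambda$ in $J_\mu$ is the dimension of the $\mu$-weight space of $E_\lambda$.
\end{thm}

\subsection{The dot action and specialization}\label{sec:dot}

Consider a family of varieties $\cY(a)$ over an $S_n$-stable dense open subset of $\ft$, with a compatible action of $T\rtimes S_n$ on the total space. After shrinking the base, the groups $H_*^T(\cY(a))$ form a local system. When it is trivial, we define the \emph{dot action} of $w$ as the map induced by $w:\cY(a)\to\cY(wa)$, followed by parallel transport. This action commutes with pushforward, open restriction and pullback along affine bundles, whenever these are defined in families.

Suppose that $H_*^T(\cY(a))$ is free over $S$ and that the $T$-fixed locus does not depend on $a$. Then localization shows that the local system is trivial, and that the dot action is induced by the action of $S_n$ on $S$ and on the fixed locus. So for Hessenberg varieties and for $Z_k$ we recover the action used in \cite{CM21}; compare \cite{BrC}. The same then holds for $H_*^T(U_{\pi,l})$, which is a quotient of the homology of the Hessenberg variety. This quotient does not depend on $a$ \cite[\S6.4]{CM21}, so we may take $a$ general.

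Now let $\cY\to\g$ be $G$-equivariant. Write $\cY(\gamma)$ for its fibers, and $\cY^{nil}$ for the preimage of the nilpotent cone. For $a\in\ft$, let $\wt\cY_a$ be the fiber of $\chi:\wt\cY\to\ft$. Cap product with the pullback of the generator of $H^{2n}(\ft,\ft-\{a\})$ gives an $S$-linear Gysin map
\[
\sigma_a:\HH(\cY)\to H_*^G(\wt\cY_a),
\]
which is compatible with long exact sequences. For $a=0$ the target is $\HH(\cY^{nil})$. For regular $a$ we have $\wt\cY_a=G\times_T\cY(a)$, so the target is $H_*^T(\cY(a))$.

\begin{lem}\label{lem:sigma}
The map $\sigma_0$ is $A$-linear. If $\sigma_a$ is bijective for general $a$, then the dot action on $H_*^T(\cY(a))$ is defined, and $\sigma_a$ is $A$-linear.
\end{lem}

\begin{proof}
The generator of $H^{2n}(\ft/S_n,\ft/S_n-\{0\})$ pulls back to $n!$ times the generator of $H^{2n}(\ft,\ft-\{0\})$. So $n!\,\sigma_0$ is the product with a class on $\cY$ supported on $\cY^{nil}$, and is therefore $A$-linear.

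For $\xi\in\HH(\cY)$, the classes $\sigma_a(\xi)$ form a flat section. If $\sigma_a$ is bijective, these sections trivialize the local system. Over the regular semisimple locus $S_n$ acts on $\wt\cY$ by deck transformations, so $\sigma_{wa}(w\xi)=w_*\sigma_a(\xi)$. This is the required equivariance.
\end{proof}

\section{Syzygies of Springer modules}

In this section we prove Theorem B. The main step is a bound that depends only on the number of rows of $\lambda$.

\subsection{A bound by the number of rows}

\begin{prop}\label{prop:rows}
Suppose $\ell(\lambda)\leq d$. Then $\TT_i^\lambda(\wt K_\nu)=0$ for $i>\binom d2$, and $\TT_i^\lambda(K_\nu)=0$ for $i>\binom d2+d$.
\end{prop}

\begin{example}
We have $\wt K_{(n)}=S/(x_i-x_j:i<j)$. Its $b$th Tor group is the hook $L_{(n-b,1^b)}$, and $\iota(n-b,1^b)=b$. For $R_{(n)}=K_{(n)}=\C$ this hook occurs in degrees $b$ and $b+1$. For $\wt K_{(1^n)}=S\otimes\sgn$, the sign representation occurs in degree zero. So both inequalities of Theorem B are attained, and both can be strict.
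\end{example}

We will transfer a Koszul resolution from $T^*\Fl(E)$, where $E=\C^d$, using a functor suggested by the derived Satake equivalence \cite{BF}. The algebra $A$ acts on $E^{\otimes n}\otimes\C[\End E]$, with $S_n$ permuting the factors and $x_i$ applying the generic matrix to the $i$th factor. For a graded $GL(E)$-equivariant $\C[\End E]$-module $J$, put
\[
\Psi(J)=\Hom_{GL(E),\,\C[\End E]}\big(E^{\otimes n}\otimes\C[\End E],J\big)=\Hom_{GL(E)}(E^{\otimes n},J).
\]
This is an exact functor to $A$-modules. If $\lambda\vdash n$ has at most $d$ rows and $E_\lambda$ is placed at the origin of $\End E$, then $\Psi(E_\lambda)=L_\lambda$.

\begin{lem}\label{lem:psi}
Let $\mu\in\Z^d$ be dominant. Then $\Psi(J_\mu)\cong K_\mu$ if $\mu$ is a partition of $n$, and $\Psi(J_\mu)=0$ otherwise.
\end{lem}

\begin{proof}
By Theorem \ref{thm:broer} and Schur--Weyl duality, $\Psi(J_\mu)$ is isomorphic as an $S_n$-module to the $\mu$-weight space of $E^{\otimes n}$. This is zero unless $\mu$ is a partition of $n$, in which case it is $\Ind_{S_\mu}^{S_n}\C$. Assume the latter.

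The equivariant polynomial maps $\End E\to\End(E^{\otimes n})$ of degree $j$ are spanned by the partial traces of $w\circ(1^{\otimes n}\otimes\xi^{\otimes j})$, for $w\in S_{n+j}$; see \cite{Pro}. Each of these is an element of $A$ times a product of traces of positive powers of $\xi$. Hence $\Psi(E^{\otimes n}\otimes\C[\End E])$ is generated in degree zero over $A$ and these traces.

By Theorem \ref{thm:broer}, $J_\mu$ is a quotient of $E^{\otimes n}\otimes\C[\End E]$, and the traces act on it by zero. So $\Psi(J_\mu)$ is generated over $A$ by its degree zero part $L_\mu$. All its other constituents $L_\lambda$ have $\lambda>\mu$. By Theorem \ref{thm:kato} it is a quotient of $K_\mu$, and the dimensions agree.
\end{proof}

Fix $\nu$. For a bounded complex $\cF$ of $GL(E)\times\C^*$-equivariant coherent sheaves on $T^*\Fl(E)$, define
\[
\Theta(\cF)=\Psi(R\Gamma(\cF))\otimes_A^L\wt K_\nu .
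\]
This functor preserves exact triangles. The next lemma uses the usual rank one reduction, as in \cite{Bro,Bez}.

\begin{lem}\label{lem:line}
For every $\kappa\in\Z^d$ we have $H_i(\Theta(\cO(\kappa)))=0$ for $i>0$. If $\ell(\nu)>d$, then $\Theta(\cO(\kappa))=0$.
\end{lem}

\begin{proof}
Suppose first that $\kappa$ is dominant. By Theorem \ref{thm:broer} and Lemma \ref{lem:psi} we may assume it is a partition of $n$, and then $\Theta(\cO(\kappa))=K_\kappa\otimes^L_A\wt K_\nu$. This has no higher homology by Theorem \ref{thm:kato}. Since $K_\kappa$ is a quotient of $S\otimes L_\kappa$, its $H_0$ can be nonzero only if $L_\kappa$ occurs in $\wt K_\nu$. That forces $\kappa\geq\nu$. In the same way $\wt K_\nu$ is generated by copies of $L_\nu$, by Nakayama's lemma over $H_{G_\nu}$, and this forces $\nu\geq\kappa$. So $H_0$ vanishes unless $\nu=\kappa$, which is impossible if $\ell(\nu)>d$.

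In general we use descending induction, for the dominance order, on the finite set of weights in the convex hull of $S_d\kappa$. Let $\alpha$ be a simple root with $c=\langle\kappa,\alpha^\vee\rangle<0$, and let $s$ be its reflection. Let $D\subset T^*\Fl(E)$ be the pullback of the cotangent bundle of the corresponding partial flag variety. It is a divisor, and for every weight $\beta$ there is an exact sequence
\begin{equation}\label{eq:divisor}
0\to\cO(\beta+\alpha)\to\cO(\beta)\to\cO_D(\beta)\to0 .
\end{equation}
The map $D\to\End E$ factors through a $\mathbb P^1$-bundle on whose fibers $\cO(\kappa)$ has degree $c$.

If $c=-1$, then $\Theta(\cO_D(\kappa))=0$, so $\Theta(\cO(\kappa))\cong\Theta(\cO(s\kappa))$ and we are done. If $c\leq-2$, duality along the fibers gives
\[
\Theta(\cO_D(\kappa))\cong\Theta(\cO_D(s\kappa-\alpha))[-1].
\]
The weights $\kappa+\alpha$, $s\kappa-\alpha$ and $s\kappa$ lie on the segment from $\kappa$ to $s\kappa$ and are greater than $\kappa$, so the lemma holds for them. By \eqref{eq:divisor} with $\beta=s\kappa-\alpha$, the complex $\Theta(\cO_D(s\kappa-\alpha))$ has homology only in degrees $\leq1$. Thus $\Theta(\cO_D(\kappa))$ has homology only in degrees $\leq0$. By \eqref{eq:divisor} with $\beta=\kappa$, so does $\Theta(\cO(\kappa))$. If $\ell(\nu)>d$, the same steps show that all these complexes vanish.
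\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
Let $\cF$ be the restriction of $\cO(\lambda)$ to the zero section of $T^*\Fl(E)$. Then $R\Gamma(\cF)$ is $E_\lambda$ placed at the origin, so $H_i(\Theta(\cF))=\TT_i^\lambda(\wt K_\nu)$. The Koszul resolution of $\cF$ has length $\binom d2$, and each term has an equivariant filtration by line bundles. By Lemma \ref{lem:line}, $\TT_i^\lambda(\wt K_\nu)$ vanishes for $i>\binom d2$, and for all $i$ if $\ell(\nu)>d$.

The Koszul complex on the generators of $H_{G_\nu}$ is a resolution of $K_\nu$ of length $\ell(\nu)$ by sums of shifts of $\wt K_\nu$. So $\TT_i^\lambda(K_\nu)\neq0$ implies both $\ell(\nu)\leq d$ and $i\leq\binom d2+\ell(\nu)$.
\end{proof}

\subsection{Restriction}

To sharpen the bound we remove the rows of $\lambda$ that do not meet the diagonal. This needs a lemma, whose second half goes back to \cite{GP}; see also \cite{Kat20}.

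\begin{lem}\label{lem:res}
For $p\leq n$, the restriction of $\wt K_\nu$ to $A_p$ is built from the $\wt K_\mu$ with $\mu\vdash p$. The restriction of $K_\nu$ is built from the $K_\mu$.
\end{lem}

\begin{proof}
It suffices to take $p=n-1$. The map $F_\bullet\mapsto F_{n-1}$ sends $\cB_\nu$ to the projective space of hyperplanes containing the image of $\eta_\nu$. The action of $A_{n-1}$ is defined on the direct image under this map, where it is the Springer action for $\End(F_{n-1})$. So the long exact sequences of a stratification of the base are $A_{n-1}$-linear.

The group $G_\nu$ has one orbit on the base for each distinct part of $\nu$. Each orbit is the difference of two projective subspaces, and contains a hyperplane spanned by all but one of the vectors of a Jordan basis. The fiber over this hyperplane is some $\cB_\mu$ with $\mu\vdash n-1$. Its stabilizer $\Gamma$ is connected, being the group of units of an algebra. The preimage of the orbit therefore has equivariant homology
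\[
H_*^\Gamma(\cB_\mu)=H_\Gamma\otimes_{H_{G_\mu}}\wt K_\mu .
\]
The torus $T'$ that scales the Jordan blocks is maximal in $\Gamma$, and maps onto a maximal torus of $G_\mu$. So $H_{T'}$ is free over $H_{G_\mu}$, and so is its graded direct summand $H_\Gamma$. The displayed module is thus a direct sum of shifts of $\wt K_\mu$.

Non-equivariantly, the orbit and the fiber have only even homology, and the monodromy is trivial because $\Gamma$ is connected. The Leray spectral sequence then filters the homology of the preimage by shifts of $K_\mu$. In both cases all groups lie in even degree, so the long exact sequences break into short ones.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $d=d(\lambda)$, $\bar\lambda=(\lambda_1,\dots,\lambda_d)$, and $p=|\bar\lambda|$. Suppose $\TT_i^\lambda(M)\neq0$. By the branching rule, $L_{\bar\lambda}$ occurs in the restriction of $\Tor_i^S(M,\C)$ to $S_p$. Filtering the Koszul complex gives an $S_p$-equivariant spectral sequence
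\[
\Tor_j^{\C[x_1,\dots,x_p]}(M,\C)\otimes\textstyle\bigwedge^{i-j}\C^{n-p}\ \Longrightarrow\ \Tor_i^S(M,\C),
\]
with $S_p$ acting trivially on $\C^{n-p}$. Hence $\TT_j^{\bar\lambda}(M|_{A_p})\neq0$ for some $j\geq i-(n-p)$.

For $M=\wt K_\nu$, Lemma \ref{lem:res} and Proposition \ref{prop:rows} give $j\leq\binom d2$. Then $i\leq\iota(\lambda)$ by \eqref{eq:boxes}, which is (a). For $M=K_\nu$ they give
\[
i\leq\iota(\lambda)+d=n-\iota(\lambda').
\]
Finally, if $\TT_i^\lambda(R_\nu)\neq0$, then $\TT_{n-i}^{\lambda'}(K_\nu)\neq0$ by \eqref{eq:dual}. The last inequality, applied to $\lambda'$, reads $n-i\leq n-\iota(\lambda)$. This is (b).
\end{proof}

\section{Open Hessenberg varieties}

We now construct the two filtrations, for a class of varieties large enough to treat all slopes.

\subsection{General setup}

\begin{defn}
A \emph{Hessenberg datum} consists of a smooth projective $G$-variety $\cX$, an equivariant subbundle $\cW\subset\C^n\times\cX$ of rank $n-l$, and an equivariant subbundle $\cM\subset\Hom(\cW,\C^n)$. We put
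\begin{align*}
\cH&=\{(\gamma,p)\in\g\times\cX:\ \gamma|_{\cW_p}\in\cM_p\},\\
\cU&=\{(\gamma,p)\in\cH:\ \cW_p\text{ contains no eigenvector of }\gamma\}.
\end{align*}
\end{defn}

\begin{thm}\label{thm:hess}
For every Hessenberg datum and general $a\in\ft$, the homology $H_*^T(\cU(a))$ is pure and carries a dot action. It is built from the $R_\nu$ with $\ell(\nu)=l$, and it is also built from the $\wt K_\nu$ with $\ell(\nu)\leq l$. In particular, it has the Tor property.
\end{thm}

\begin{example}\label{ex:dyck}
For a partial Dyck path, take $\cX=\Fl_n$ and $\cW=V_{n-l}$. Let $\cM$ consist of the maps sending $V_i$ into $V_{h(i)}$ for all $i\leq n-l$. The Hessenberg conditions for $i>n-l$ are vacuous, and the eigenvectors of $a$ are the multiples of the $e_i$. Thus $\cU(a)=U_{\pi,l}$.
\end{example}

\begin{lem}\label{lem:trans}
If $W\subset\C^n$ contains no eigenvector of $\gamma$, then
$\g=[\g,\gamma]+\{\xi:\xi|_W=0\}$. Consequently $\cU\to\g$ is smooth.
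\end{lem}

\begin{proof}
A matrix orthogonal to both summands under the trace form commutes with $\gamma$ and has image in $W$. Its image is then a $\gamma$-stable subspace of $W$, hence zero. Now $\cH$ is a vector bundle over $\cX$, so its open subset $\cU$ is smooth. The image of the differential of $\cU\to\g$ at $(\gamma,p)$ contains both summands for $W=\cW_p$.
\end{proof}

\subsection{The filtration by Garsia--Procesi modules}

Let $\cP$ be the variety of pairs $(W,\varphi)$, where $W\subset\C^n$ has codimension $l$ and $\varphi\in\Hom(W,\C^n)$. Call a pair \emph{observable} if $\varphi$ has no eigenvector. We recall the normal form of Brunovsk\'y \cite{Bru}. Put
\[
W_0=\C^n,\qquad W_1=W,\qquad W_{j+1}=\{v\in W_j:\varphi v\in W_j\}\quad(j\geq1).
\]
For an observable pair $W_j=0$ for large $j$. The map $\varphi$ induces injections $W_j/W_{j+1}\to W_{j-1}/W_j$. So $\nu'_{j+1}=\dim W_j/W_{j+1}$ defines a partition $\nu$ of $n$ with $l$ rows, which we call the \emph{type} of the pair.

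Starting from the largest $j$, choose complements $C_j$ to $W_{j+1}$ in $W_j$ with $\varphi C_{j+1}\subset C_j$. Extend $\varphi$ by zero on $C_0$. The result is a nilpotent matrix $\eta$ of Jordan type $\nu$, with
\begin{equation}\label{eq:grading}
\C^n=\bigoplus_{j\geq0}C_j,\qquad \eta C_{j+1}\subset C_j,\qquad \ker\eta=C_0,
\end{equation}
and $W=\bigoplus_{j\geq1}C_j$. Choosing a homogeneous Jordan basis shows that the pairs of type $\nu$ form a single $G$-orbit.

Let $\rho(s)$ act on $C_j$ by $s^j$. The $\C^*$-action
\begin{equation}\label{eq:action}
s\cdot\gamma=s\,\rho(s)\gamma\rho(s)^{-1}
\end{equation}
fixes $\eta$, and has weight $1+i-j$ on $\Hom(C_j,C_i)$.

Fix a pair $(W,\varphi)$ of type $\nu$, and define
\[
\Omega=\{\gamma\in\g:\gamma|_W=\varphi\},\qquad Q=\{p\in\cX:\cW_p=W,\ \varphi\in\cM_p\}.
\]

\begin{lem}\label{lem:omega}
The homology $H_*(\wt\Omega)$ is pure, and is isomorphic to $R_\nu$ as an $A$-module. The Gysin map $H_*(\wt\Omega)\to H_*(\wt\Omega_a)$ is bijective for every $a\in\ft$.
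\end{lem}

\begin{proof}
By Lemma \ref{lem:trans} the map $G\times\Omega\to\g$ is smooth. Its base change $G\times\wt\Omega\to\wt\g$ is smooth too, and hence so is $\chi:\wt\Omega\to\ft$.

The action \eqref{eq:action} has positive weights on $\Omega=\eta+\Hom(C_0,\C^n)$. It lifts to $\wt\Omega$ by letting $\rho$ act on flags, and $\chi$ has weight one. Since $\wt\Omega$ is projective over $\Omega$, it is semiprojective, and Lemma \ref{lem:semi} applies. It gives purity, the claim about Gysin maps, and the second isomorphism in
\[
H_*(\wt\Omega)\cong H^*(\wt\Omega)\cong H^*(\cB_\nu).
\]
Both isomorphisms are $A$-linear by Section \ref{sec:springer}.
\end{proof}

\begin{lem}\label{lem:Q}
The homology $H_*(Q)$ is pure.
\end{lem}

\begin{proof}
We follow the argument of Springer \cite{Spr}. The variety $Q$ is the fiber over $(W,\varphi)$ of the projective map $\cM\to\cP$, where $\cM$ now denotes the total space. Both $G$ and the group $\C^*$ of \eqref{eq:action} act on this map.

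Write $\Hom(W,\C^n)=\mathfrak v\oplus\mathfrak s$, where $\mathfrak v$ has weights $\geq0$ and $\mathfrak s$ has weights $<0$. An element of $\mathfrak v$ sends each $W_j$ into $W_{j-1}$. If it is near $\varphi$, it induces injections $W_j/W_{j+1}\to W_{j-1}/W_j$. It then defines the same filtration $W_\bullet$, and has type $\nu$. So the tangent space of the orbit of $(W,\varphi)$ contains $\mathfrak v$. It also surjects onto the tangent space of the Grassmannian.

Let $\Sigma=\{W\}\times(\varphi+\mathfrak s)$. We have shown that $G\times\Sigma\to\cP$ is smooth at $(1,\varphi)$. The inverse of \eqref{eq:action} contracts $\Sigma$ to $\varphi$, so this map is smooth everywhere. Since $\cM$ is smooth, the preimage of $\Sigma$ in $\cM$ is smooth, and it is semiprojective. By Lemma \ref{lem:semi}, its cohomology is pure and equal to $H^*(Q)$. As $Q$ is projective, $H_*(Q)$ is dual to $H^*(Q)$.
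\end{proof}

\begin{prop}\label{prop:first}
The module $\HH(\cU)$ is pure, and is built from the $R_\nu$ with $\ell(\nu)=l$. The map $\sigma_a$ for $\cU$ is bijective for every $a\in\ft$.
\end{prop}

\begin{proof}
Let $\cU_\nu\subset\cU$ be the locus where $(\cW_p,\gamma|_{\cW_p})$ has type $\nu$. These loci are the preimages of finitely many orbits, so they can be ordered in such a way that initial unions are closed. By Lemma \ref{lem:pure}(a) and the five lemma, it is enough to prove the proposition for each $\cU_\nu$.

The stabilizer $\Gamma$ of $(W,\varphi)$ is the group of units of an algebra, so it is connected. The condition $\gamma|_{\cW_p}\in\cM_p$ involves only $\gamma|_{\cW_p}$. Therefore
\[
\cU_\nu=G\times_\Gamma(\Omega\times Q),\qquad M:=\HH(\cU_\nu)\cong H_*^\Gamma(\wt\Omega\times Q).
\]
By Lemmas \ref{lem:omega}, \ref{lem:Q} and \ref{lem:pure}(b), $M$ is pure and free over $H_\Gamma$, and
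\[
M/H_\Gamma^{>0}M\cong R_\nu\otimes H_*(Q),
\]
with $A$ acting on the first factor. The actions of $H_\Gamma$ and $A$ commute. So the submodules $H_\Gamma^{\geq j}M$ have successive quotients $H_\Gamma^j\otimes R_\nu\otimes H_*(Q)$, and $M$ is built from $R_\nu$.

By Lemma \ref{lem:omega}, the Gysin map $H_*(\wt\Omega\times Q)\to H_*(\wt\Omega_a\times Q)$ is bijective. In particular its target is pure. Hence $\sigma_a$ is a map of graded free $H_\Gamma$-modules that is bijective modulo $H_\Gamma^{>0}$, and so it is bijective.
\end{proof}

\begin{example}
Take $n=3$, $l=2$ and $h=(2,3,3)$. The only type is $\nu=(2,1)$. Here $Q$ is a point, and the reductive quotient of $\Gamma$ is $(\C^*)^2$. The Frobenius character is therefore $(s_3+qs_{21})/(1-q)^2$. Substituting $Y\mapsto Y(1-q)$ gives $(1+q)s_3-q^2s_{21}$, which agrees with the value of $\chi'_{1101}$ in \cite[\S6.6]{CM21}.
\end{example}

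\subsection{The filtration by Jordan type}

\begin{prop}\label{prop:second}
The module $\HH(\cU^{nil})$ is built from the $\wt K_\nu$ with $\ell(\nu)\leq l$.
\end{prop}

\begin{proof}
Let $\eta=\eta_\nu$. Choose a grading as in \eqref{eq:grading}, with cocharacter $\rho$. Conjugation by $\rho$ rescales $\eta$, so $\rho$ preserves the projective variety $\cH(\eta)$. The open subset $\cU(\eta)$ is defined by $\cW_p\cap C_0=0$. It is empty unless $\ell(\nu)\leq l$, and it is smooth by Lemma \ref{lem:trans}.

For a subspace $W$, the limit of $\rho(s)W$ as $s\to\infty$ is spanned by the top degree components of the vectors of $W$. This limit meets $C_0$ in $W\cap C_0$. So every point of $\cU(\eta)$ has its limit in $\cU(\eta)$. Also, $\dim(\cW_p\cap C_0)$ is locally constant on the fixed locus of $\cH(\eta)$, so the fixed locus of $\cU(\eta)$ is projective. Thus $\cU(\eta)$ is semiprojective for $\rho^{-1}$, and its homology is pure.

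The part of $\cU^{nil}$ over the orbit of $\eta$ is $G\times_{G_\nu}\cU(\eta)$. By Lemma \ref{lem:pure}(b) and the K\"unneth formula,
\[
\HH(G\times_{G_\nu}\cU(\eta))\cong H_*^{G_\nu}(\cU(\eta)\times\cB_\nu)\cong H_*^{G_\nu}(\cU(\eta))\otimes_{H_{G_\nu}}\wt K_\nu .
\]
The first factor is free of finite rank. So this is a pure module, and a finite direct sum of shifts of $\wt K_\nu$. Lemma \ref{lem:pure}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
Proposition \ref{prop:first} and Lemma \ref{lem:sigma} give isomorphisms of $A$-modules
\[
H_*^T(\cU(a))\ \xleftarrow{\ \sigma_a\ }\ \HH(\cU)\ \xrightarrow{\ \sigma_0\ }\ \HH(\cU^{nil}).
\]
The middle module is pure and built from the $R_\nu$. By Theorem B(b), $\TT_i^\lambda$ vanishes on it for $i<\iota(\lambda)$. The right one is built from the $\wt K_\nu$ by Proposition \ref{prop:second}. By Theorem B(a), $\TT_i^\lambda$ vanishes on it for $i>\iota(\lambda)$.
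\end{proof}

Together with Example \ref{ex:dyck}, this proves Theorem A(a).

\section{The affine Springer fiber and nabla positivity}

We now deduce Theorem A(b) and the two corollaries. For $r=1$, the reduction to part (a) is due to \cite{CM21}.

\subsection{The Hessenberg paving}

Write $Z=Z_{m/r}$ and $U=U_{m/r}$. Fixing $\dim\Lambda_0/\C^n[[u]]$ cuts out an open and closed projective subvariety of $Z$, and we treat these subvarieties one at a time.

For a lattice $\Lambda$, let $\Lambda^j\subset\C^n$ be the space of coefficients of $u^j$ in elements of $\Lambda\cap u^j\C^n[[u]]$. Stratify $Z$ by the numbers $\dim\Lambda_i^j$. The strata are the intersections with the orbits of a parahoric subgroup, so they can be ordered with closed initial unions.

We use the theorem of Goresky, Kottwitz and MacPherson \cite{GKM}. In this setting it says that the map $(\Lambda_i)\mapsto(\Lambda_i^j)$ makes each stratum an iterated affine bundle over the variety of graded chains with the given dimensions that satisfy
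\begin{equation}\label{eq:graded}
a\Lambda_i^j\subset\Lambda_i^{j+m}.
\end{equation}
These base varieties form smooth projective families as $a$ varies. They are the cyclic Hessenberg varieties of \cite{BHM}.

It follows that $H_*^T(Z)$ is free over $S$ and locally constant in $a$. A $T$-fixed lattice is a direct sum of lattices in the spaces $\C((u))e_i$, so $Z^T$ does not depend on $a$. By Section \ref{sec:dot}, $H_*^T(Z)$ has a dot action, and we may take $a$ general.

\begin{lem}\label{lem:pave}
The intersection of $U$ with each stratum is an iterated affine bundle over $\cU(a^r)$ for some Hessenberg datum. This description is $T\rtimes S_n$-equivariant in the family over $a$.
\end{lem}

\begin{proof}
We have $\Lambda_{i-rn}^{j+r}=\Lambda_i^j$. So for each $c\in\Z/r$, the spaces $\Lambda_i^j$ with $j\equiv c$ form a complete flag $V_\bullet^c$ in $\C^n$. A graded chain with given dimensions is the same as an $r$-tuple of such flags. Condition \eqref{eq:graded} takes the form $aV_p^c\subset V^{c+m}_{h_c(p)}$, for functions $h_c$ determined by the dimensions.

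Since $m$ is prime to $r$, we can use the flags $V^{(s)}=a^{r-s}V^{sm-1}$, $1\leq s\leq r$, as new coordinates. The conditions become
\begin{equation}\label{eq:chain}
V_p^{(s)}\subset V^{(s+1)}_{h_{sm-1}(p)}\quad(1\leq s<r),\qquad\qquad a^rV_p^{(r)}\subset V^{(1)}_{h_{-1}(p)} .
\end{equation}
Let $\cX\subset\Fl_n^r$ be defined by the conditions on the left. Allowing arbitrary linear maps in place of the $r-1$ identity maps gives a vector bundle over $\Fl_n^r$, with a $G^r$-equivariant map to $\g^{r-1}$. The variety $\cX$ is its fiber over $(1,\dots,1)$. This point lies in the open orbit, so $\cX$ is smooth.

Let $\cW=\Lambda_0^{-1}$, which equals $V^{(r)}_{n-l}$ for some $l$. If $\dim\Lambda_i^{-1}>n-l$, then $i>0$. In that case $\Lambda_i\supset\C^n[[u]]$, and so $\Lambda_i^{m-1}=\C^n$. Thus the condition on the right of \eqref{eq:chain} is vacuous for $p>n-l$. For $p\leq n-l$, these conditions say that $a^r|_{\cW}$ lies in a subbundle $\cM$, pulled back from a homogeneous bundle on $\Fl_n\times\Fl_n$.

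Finally, since $\C^n[[u]]\subset\Lambda_0$, we have $u^{-1}e_i\in\Lambda_0$ if and only if $e_i\in\Lambda_0^{-1}$. So $U$ meets the stratum in the preimage of $\cU(a^r)$.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
By Lemma \ref{lem:pave}, Theorem \ref{thm:hess} and Lemma \ref{lem:pure}(a), $H_*^T(U)$ is pure, and is filtered by modules of the form $H_*^T(\cU(a^r))$.

For a point of $Z$, let $s_i$ be the largest integer with $u^{-s_i}\C[[u]]e_i\subset\Lambda_0$. The locus with a given vector $\sn\in\Z_{\geq0}^n$ is $\yn^\sn U$. The locus where $|\sn|\geq j$ is closed, and each $\yn^\sn U$ with $|\sn|=j$ is open in it. By purity, these closed sets filter $H_*^T(Z)$, with quotients
\[
\bigoplus_{|\sn|=j}\yn^\sn H_*^T(U).
\]
Choose a graded subspace $N\subset H_*^T(Z)$ that restricts isomorphically to $H_*^T(U)$. Then $\C[\yn]\otimes N\to H_*^T(Z)$ is bijective on associated graded spaces, and hence bijective. So $H_*^T(Z)$ is free over $\C[\yn]$, and restriction identifies its quotient by $(\yn)$ with $H_*^T(U)$. This gives the isomorphism of Tor groups.

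The quotient inherits the dot action. Its filtration by the modules $H_*^T(\cU(a^r))$ is defined in families, so it is a filtration by $A$-modules. Each of these has the Tor property by Theorem \ref{thm:hess}, and therefore so does $H_*^T(U)$.
\end{proof}

\subsection{Positivity in $q$ and $t$}

\begin{proof}[Proof of Corollary \ref{cor:gl2}]
Let $M_k$ be $H_*^T(Z_k)$ with its $q$-degree raised by $k\binom n2$. By \cite[Theorem 6.2]{CM21}, $GL_2$ acts on $M_k$, and the diagonal torus gives the bigrading. This action is obtained by integrating the operators $\sum x_i\partial/\partial y_i$ and $\sum y_i\partial/\partial x_i$. So it commutes with both actions of $S_n$, and is compatible with the standard action of $GL_2$ on $\C[\xn,\yn]$.

It follows that $GL_2\times S_n\times S_n$ acts on each $\Tor_i^{\C[\xn,\yn]}(M_k,\C)$. By Theorem A(b) and \eqref{eq:euler}, the multiplicity space of $L_\lambda\boxtimes L_{\mu'}$ for $i=\iota(\lambda)$ has character $(-1)^{\iota(\lambda)}\langle\nabla^ks_{\lambda'},s_\mu\rangle$. A polynomial that is a character of $GL_2$ is a sum of Schur polynomials.
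\end{proof}

\subsection{The Procesi bundle}

We need two known results. First, Haiman \cite{Hai01} proved that $P$ is a quotient algebra of $\cO\otimes\C[\xn,\yn]$, and that
\begin{equation}\label{eq:gor}
P^*\cong P\otimes\cO(-1)\otimes\sgn
\end{equation}
as sheaves of $\C[\xn,\yn]\rtimes S_n$-modules.

Second, let $B_k=\Gamma(P^*\otimes\cO(k)\otimes P)$, and let $Y_k\supset Z_k$ be the full affine Springer fiber. By \cite[Theorem 1.1]{BL}, the completion of $B_k$ at $\yn=0$ is isomorphic to the completion of $H_*^T(Y_k)$ at $\yn=1$, where the two formal neighborhoods are identified by the exponential map. Under this isomorphism, one of the two actions of $\C[\xn,\yn]\rtimes S_n$ on $B_k$ corresponds to the action of equivariant parameters, translations and monodromy. By \eqref{eq:gor}, we may take it to be the action on the factor $P$, up to a twist by $\sgn$ which we settle below.

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
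The module $H_*^T(Y_k)$ is obtained from $H_*^T(Z_k)$ by inverting the $y_i$. By \cite[Theorem A and Proposition 6.1]{CM21}, $H_*^T(Z_k)$ is the intersection of two subspaces of $\C(\xn)[\yn]\rtimes S_n$. One is $\prod_{i<j}(x_i-x_j)^{-k}\,\C[\xn,\yn]\rtimes S_n$. The other is the algebra generated by the $x_i$, the $y_i$, and the operators $(x_i-x_{i+1})^{-1}(1-s_i)$ for the simple transpositions $s_i\in S_n$. The simultaneous translation $y_i\mapsto y_i+1$ preserves both.

The Tor groups of $H_*^T(Z_k)$ at $(\xn,\yn)=(0,1)$ and at $(0,0)$ are therefore isomorphic as $S_n$-modules. Localization and completion are flat, so
\[
\Tor_i^{\C[\xn,\yn]}(B_k,\C)\cong\Tor_i^{\C[\xn,\yn]}(H_*^T(Z_k),\C),
\]
up to a sign twist that does not depend on $i$.

Let $\cL_\bullet=P\otimes\bigwedge^\bullet\C^{2n}$ be the Koszul complex of $P$. For large $k$, Serre vanishing identifies the left side with $\Gamma(H_i(\cL_\bullet)\otimes P^*\otimes\cO(k))$, and these sheaves are globally generated. The sheaf $H_0(\cL_\bullet)$ is a nonzero quotient of $\cO$, so $S_n$ acts trivially on it. By Theorem A(b) the same is true of $\Tor_0$ on the right side, so there is no twist.

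Theorem A(b) now shows that $L_\lambda$ occurs in $H_i(\cL_\bullet)$ only for $i=\iota(\lambda)$. Its multiplicity sheaf $\cL^\lambda$ is nonzero by \eqref{eq:euler}, since $\nabla$ is invertible.

By \eqref{eq:gor}, the dual of $\cL_\bullet$ is $\cL_\bullet\otimes\cO(-1)\otimes\sgn[-2n]$. Taking isotypic parts and using \eqref{eq:boxes}, we get
\[
R\mathcal Hom(\cL^\lambda,\cO)\cong\cL^{\lambda'}\otimes\cO(-1)\,[-n-d(\lambda)].
\]
So $\cL^\lambda$ is Cohen--Macaulay of codimension $n+d(\lambda)$ in a smooth variety of dimension $2n$.
\end{proof}

\appendix
\section{Purity}

We record the standard facts about weights that were used above. Ordinary or equivariant Borel--Moore homology is \emph{pure} if $H_j$ has weight $-j$ for every $j$. For a smooth variety this is equivalent to purity of cohomology.

\begin{lem}\label{lem:pure}
Let a connected linear algebraic group $\Gamma$ act on a variety $\cY$.
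\begin{enumerate}
\item[(a)] Suppose $\cY$ has a finite filtration by closed invariant subsets whose strata have pure equivariant homology. Then the associated long exact sequences break into short exact sequences, and $H_*^\Gamma(\cY)$ is pure.
\item[(b)] If $H_*(\cY)$ is pure, then $H_*^\Gamma(\cY)$ is pure and free over $H_\Gamma$, and its quotient by $H_\Gamma^{>0}$ is $H_*(\cY)$.
\end{enumerate}
\end{lem}

\begin{proof}
The connecting maps in (a) preserve weight and change degree by one, so they vanish. The ring $H_\Gamma$ is pure, so the same reasoning applies to the differentials of the spectral sequence $H_\Gamma\otimes H_*(\cY)\Rightarrow H_*^\Gamma(\cY)$.
\end{proof}

A quasi-projective variety with a $\C^*$-action is \emph{semiprojective} if its fixed locus is projective and every point has a limit as $s\to0$. The argument for part (c) below is modeled on Nakajima's appendix to \cite{CBV}.

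\begin{lem}\label{lem:semi}
Let $\cY$ be smooth and semiprojective.
\begin{enumerate}
\item[(a)] The homology of $\cY$ is pure.
\item[(b)] If $f$ is a proper equivariant map from $\cY$ to a vector space with positive weights, then $H^*(\cY)\to H^*(f^{-1}(0))$ is bijective.
\item[(c)] If $\chi:\cY\to\C^n$ is smooth and has weight one, then the Gysin map $H_*(\cY)\to H_{*-2n}(\chi^{-1}(a))$ is bijective for every $a$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Bia\l ynicki-Birula theorem, $\cY$ has a filtration by closed subsets whose strata are the attracting sets $\cY_C$ of the fixed components $C$. Each $C$ is smooth and projective. Locally over $C$, the stratum is $C\times\C^N$ with positive weights on $\C^N$. This gives (a).

For (b), the complex $Rf_*\C$ is equivariant for a contracting action, so its cohomology equals its stalk at the origin.

For (c), note that a function of weight one on $C\times\C^N$ is a linear form in the coordinates of weight one. At a fixed point, $d\chi$ is surjective and equivariant, so it is surjective on the weight one subspace. The components of $\chi$ are therefore independent linear forms on every fiber. Hence $\cY_C\to C\times\C^n$ is a bundle of affine spaces, and the Gysin map is bijective for each stratum. The five lemma finishes the proof.
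\end{proof}

\end{document}
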